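# Concentrated sets and the Hurewicz property without the semifilter trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haberl, Szewczak and Zdomskyy proved that the semifilter trichotomy, which is equivalent to $\mathfrak u<\mathfrak g$, makes every $\mathfrak b$-concentrated set productively Hurewicz. We obtain the same conclusion from the strictly weaker hypothesis $\mathfrak b<\mathfrak g$, and also from $\mathfrak b^+<\mathfrak s$, which contradicts the trichotomy. We show that $\mathfrak b<\mathfrak g$ is equivalent to a stronger concentration principle. In ZFC, every Hurewicz $\aleph_1$-concentrated set is productively Hurewicz, whereas the same statement for $\mathfrak b$-concentrated sets is independent of ZFC. These results answer both problems posed by those authors.

## 1. Introduction

A *set of reals* is a subspace of the Cantor space $P=\mathcal P(\omega)$. A subset $A$ of a space $Z$ is *Hurewicz in $Z$* if, for every sequence of open covers $\mathcal U_n$ of $Z$, there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that each point of $A$ lies in $\bigcup\mathcal F_n$ for almost all $n$. A space is *Hurewicz* if it is Hurewicz in itself. A set of reals is *productively Hurewicz* if its product with every Hurewicz set of reals is Hurewicz.

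A set of reals $X$ is *$\kappa$-concentrated* on a countable set $D\subseteq X$ if $|X|\ge\kappa$ and every closed subset of $X$ disjoint from $D$ has size less than $\kappa$. For cardinal characteristics, see [B2].

### Previous results

Bartoszyński and Shelah [BS] showed that a $\mathfrak b$-scale together with the finite sets is Hurewicz. Miller, Tsaban and Zdomskyy [MTZ] showed that this $\mathfrak b$-concentrated set is productively Hurewicz. On the other hand, if $\mathfrak b=\mathfrak d$, then some $\mathfrak b$-concentrated set is not Hurewicz [TZ]. In the Laver model, every Hurewicz set is productively Hurewicz, by work of Repovš and Zdomskyy (see [KSZ, §1.2]).

The best previous result known to us about all $\mathfrak b$-concentrated sets is the following.

**Theorem** (Haberl–Szewczak–Zdomskyy [HSZ, Section 3]). *The semifilter trichotomy implies that every $\mathfrak b$-concentrated set is productively Hurewicz.*

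The trichotomy says that every semifilter is mapped, by collapsing the intervals of some partition, to the Fréchet filter, an ultrafilter, or $[\omega]^\omega$. By Laflamme [L] and Blass [B1], it is equivalent to $\mathfrak u<\mathfrak g$. The paper [HSZ] ends with two problems.

- **Problem 5.2.** Is every Hurewicz $\mathfrak b$-concentrated set productively Hurewicz? What if CH holds?
- **Problem 5.3.** Is the trichotomy equivalent to the statement that every $\mathfrak b$-concentrated set is Hurewicz?

### New results

**Theorem A.** *If $\mathfrak b<\mathfrak g$ or $\mathfrak b^+<\mathfrak s$, then every $\mathfrak b$-concentrated set is productively Hurewicz. In ZFC, every $\mathfrak b$-concentrated set of size less than $\mathfrak s$ is productively Hurewicz.*

Since $\mathfrak b\le\mathfrak u$, this contains the theorem of [HSZ]. Each hypothesis also covers models in which the trichotomy fails.

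- Mildenberger and Shelah [MS] force $\mathfrak b<\mathfrak g$ by a finite support ccc iteration. The Cohen reals added along the iteration give $\mathfrak g\le\operatorname{cov}(\mathcal M)\le\mathfrak u$.
- Brendle and Fischer [BF] force $\mathfrak b=\kappa<\mathfrak s=\lambda$ for arbitrary regular uncountable $\kappa<\lambda$, so $\mathfrak b^+<\mathfrak s$ is consistent. This inequality contradicts the trichotomy, because $\mathfrak u<\mathfrak g$ implies $\mathfrak g=\mathfrak c$ [B1], and $\mathfrak g\le\mathfrak b^+$ holds in ZFC [S].

Thus **Problem 5.3 has a negative answer**.

Under $\mathfrak b<\mathfrak g$ we prove more: both cardinality restrictions in the definition of concentration can be replaced by the Hurewicz property itself. For the resulting principle, the hypothesis is optimal.

**Theorem B.** *The following are equivalent.*

1. *$\mathfrak b<\mathfrak g$.*
2. *Let $Z$ be a Lindelöf space and $A,D\subseteq Z$. If $D$ is Hurewicz in $Z$, and $A\cap F$ is Hurewicz in $Z$ for every closed $F$ disjoint from $D$, then $A$ is Hurewicz in $Z$.*
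3. *Let $A,D\subseteq\omega^\omega$ with $D$ countable. If $A\cap F$ is bounded for every closed $F$ disjoint from $D$, then $A$ is bounded.*

The last two theorems settle Problem 5.2. A *$\mathfrak b$-Sierpiński set* is a subset of $P$ of size $\mathfrak b$ that meets every null set in fewer than $\mathfrak b$ points.

**Theorem C.** *In ZFC, every Hurewicz $\aleph_1$-concentrated set is productively Hurewicz.*

**Theorem D.** *Assume that $\operatorname{non}(\mathcal N)<\mathfrak b=\mathfrak d$ and that there is a $\mathfrak b$-Sierpiński set. Then there are two Hurewicz $\mathfrak b$-concentrated sets whose intersection and product are not Hurewicz. There is also a Hurewicz $\mathfrak b$-concentrated set whose square is not Hurewicz.*

The hypothesis of Theorem D holds after adding $\aleph_2$ random reals, with the measure algebra, to a model of $\mathfrak b=\mathfrak c=\aleph_2$. This forcing is ccc and $\omega^\omega$-bounding, so $\mathfrak b=\mathfrak d=\aleph_2$ persists. Each null set contains only countably many of the added reals. They therefore form a $\mathfrak b$-Sierpiński set, and $\operatorname{non}(\mathcal N)=\aleph_1$.

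Thus **the answer to Problem 5.2 is positive whenever $\mathfrak b=\aleph_1$, in particular under CH, and the general statement is independent of ZFC**.

## 2. Preliminaries

Write $[f<g]=\{n:f(n)<g(n)\}$, and similarly $[f\le g]$. "Bounded" refers to $\le^*$, and $\mathrm{Fin}$ is the family of finite subsets of $\omega$. "For large $\alpha$" means for all $\alpha$ in a final segment of the regular cardinal $\mathfrak b$.

Fix an unbounded $\le^*$-increasing sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$ of increasing functions with $f_\alpha(n)>n$ for all $n$.

Call $\varphi:Z\to\omega^\omega$ *admissible* if each $\varphi(z)$ is nondecreasing and each set $\{z:\varphi(z)(n)\le m\}$ is open. We use the following form of the classical characterization of Hurewicz and Recław.

**(H1)** If $Z$ is Lindelöf, then $A$ is Hurewicz in $Z$ if and only if $\varphi[A]$ is bounded for every admissible $\varphi:Z\to\omega^\omega$.

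For one direction, use the covers by the sets $\{z:\varphi(z)(n)\le m\}$, $m\in\omega$. For the other, given countable covers $\{U^n_m:m\in\omega\}$, put $\varphi(z)(n)=\max_{i\le n}\min\{m:z\in U^i_m\}$.

It follows that the sets Hurewicz in $Z$ are closed under subsets and under unions of fewer than $\mathfrak b$ sets. They include all Hurewicz subspaces of $Z$. In particular, a union of fewer than $\mathfrak b$ Hurewicz sets of reals is Hurewicz. Closed subspaces of Hurewicz spaces are also Hurewicz.

**(H2)** [JMSS, Theorem 5.7] A set $X\subseteq P$ is Hurewicz if and only if, for every $\sigma$-compact $R\subseteq P$ disjoint from $X$, there is a $\sigma$-compact $K\supseteq X$ disjoint from $R$. The same holds in $P^2\cong P$.

A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost subsets and every partition of $\omega$ into finite intervals has infinitely many intervals whose union is in $\mathcal G$. The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection. An intersection of fewer than $\mathfrak g$ such families is groupwise dense [B2, Section 6].

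By the definition of $\mathfrak s$, given fewer than $\mathfrak s$ subsets of $\omega$, there is an infinite set that is almost contained in or almost disjoint from each of them.

The following lemma is standard.

**Lemma 1.** *Let $Y$ be an unbounded family of nondecreasing functions, let $g\in\omega^\omega$, and let $I_k$ ($k\in\omega$) be pairwise disjoint nonempty finite subsets of $\omega$. Then some $y\in Y$ satisfies $I_k\subseteq[g<y]$ for infinitely many $k$.*

*In particular, a family of nondecreasing functions is bounded if there are $g$ and an infinite set $a$ with $a\subseteq^*[y\le g]$ for all its members $y$.*

*Proof.* Otherwise, each $y\in Y$ satisfies $y(\min I_k)\le\max g[I_k]$ for almost all $k$. Choose $k(n)\ge n$ with $\min I_{k(n)}\ge n$. Then $n\mapsto\max g[I_{k(n)}]$ bounds $Y$, a contradiction. For the last statement, let the $I_k$ be the singletons of $a$. ∎

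## 3. Proof of Theorem B

### (1) implies (2)

We derive groupwise dense families from an unbounded set, a method that goes back to [BL] and [B1].

Let $\varphi:Z\to\omega^\omega$ be admissible, and suppose that $\varphi[A]$ is unbounded. Let $g$ bound $\varphi[D]$. For $\alpha<\mathfrak b$, put
$$\mathcal G_\alpha=\{a\in[\omega]^\omega:\ a\subseteq^*[\max(g,f_\alpha)<\varphi(x)]\text{ for some }x\in A\}.$$
By Lemma 1, each $\mathcal G_\alpha$ is groupwise dense. Since $\mathfrak b<\mathfrak g$, there is $a\in\bigcap_{\alpha<\mathfrak b}\mathcal G_\alpha$. Let $x_\alpha\in A$ witness $a\in\mathcal G_\alpha$.

The set
$$E=\{z\in Z:a\subseteq^*[g<\varphi(z)]\}=\bigcup_m\ \bigcap_{n\in a\setminus m}\{z:\varphi(z)(n)>g(n)\}$$
is an $F_\sigma$ set disjoint from $D$. Hence $A\cap E$ is Hurewicz in $Z$, and some function $h$ bounds $\varphi[A\cap E]$.

Every $x_\alpha$ lies in $A\cap E$, so $a\subseteq^*[f_\alpha\le h]$ for every $\alpha$. By Lemma 1, the sequence $\langle f_\alpha\rangle$ is bounded, a contradiction.

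### (2) implies (3)

A set that is Hurewicz in $\omega^\omega$ is bounded, by (H1). Conversely, a bounded set is contained in a $\sigma$-compact set, so it is Hurewicz in $\omega^\omega$. Thus (3) is a special case of (2).

### (3) implies (1)

Assume $\mathfrak g\le\mathfrak b$. We construct a counterexample to (3).

**Step 1.** *There are groupwise dense families $\mathcal G_\alpha$ ($\alpha<\mathfrak b$) such that, for every $g\in\omega^\omega$,*
$$[g<f_\alpha]\in[\omega]^\omega\setminus\mathcal G_\alpha\quad\text{for large }\alpha.\tag{$*$}$$

Let $\mathcal H_i$ ($i<\mathfrak g$) be groupwise dense families with empty intersection. For fixed $g$, the sets $[g<f_\alpha]$ are $\subseteq^*$-increasing, and they are infinite for large $\alpha$.

Say that $i$ *rejects* $g$ if $[g<f_\alpha]\in[\omega]^\omega\setminus\mathcal H_i$ for some $\alpha$, and hence for all larger $\alpha$. Every $g$ is rejected by some $i$. If $i$ rejects $g$ and $g'\le^*g$, then $i$ rejects $g'$.

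If $\mathfrak g=\mathfrak b$, put $\mathcal G_\alpha=\bigcap_{i\le\alpha}\mathcal H_i$.

If $\mathfrak g<\mathfrak b$, then a single $i$ rejects every function. Otherwise we could choose, for each $i$, a function $g_i$ not rejected by $i$, and a common bound of the $g_i$ would be rejected by no $i$. Put $\mathcal G_\alpha=\mathcal H_i$ for all $\alpha$.

In both cases $(*)$ holds.

**Step 2. The set $A$.** For infinite $x\subseteq\omega$, let $\nu_x(n)=\min(x\setminus n)$. The map $x\mapsto\nu_x$ is continuous on $[\omega]^\omega$.

Let $N\subseteq P$ be the space of coinfinite sets, which is homeomorphic to $\omega^\omega$. Call $B\subseteq N$ *small* if $\{\nu_{\omega\setminus x}:x\in B\}$ is bounded. The small sets are exactly the subsets of $\sigma$-compact subsets of $N$. One direction follows from continuity. The other holds because each set
$$\{x\in P:[n,h(n)]\not\subseteq x\text{ for all }n\ge m\}$$
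is a compact subset of $N$. So a homeomorphism $N\cong\omega^\omega$ matches small sets with bounded sets.

Let $D=\mathrm{Fin}$ and $A=\bigcup_{\alpha<\mathfrak b}A_\alpha$, where
$$A_\alpha=\{x\in N\setminus\mathrm{Fin}:\ [\nu_x<f_\alpha]\in\mathcal G_\alpha\ \text{ and }\ \nu_{\omega\setminus x}\le^*f_\alpha\}.$$

**Step 3.** *If $F$ is closed in $N$ and disjoint from $\mathrm{Fin}$, then $A\cap F$ is small.*

The closure of $F$ in $P$ is a compact subset of $[\omega]^\omega$. So there is $g$ with $\nu_x\le g$ for all $x\in F$. If $x\in A_\alpha\cap F$, then
$$[g<f_\alpha]\subseteq[\nu_x<f_\alpha]\in\mathcal G_\alpha.$$
By $(*)$, all such $\alpha$ lie below some $\beta<\mathfrak b$. Hence $\nu_{\omega\setminus x}\le^*f_\beta$ for all $x\in A\cap F$.

**Step 4.** *$A$ is not small.*

Let $h\in\omega^\omega$ satisfy $h(n)\ge n$ for all $n$. Choose $\alpha$ such that $[h<f_\alpha]$ is infinite. Put $m_0=0$, and recursively choose
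$$n_k\in[h<f_\alpha]\ \text{ with }\ n_k\ge f_\alpha(m_k),\qquad m_{k+1}=h(n_k)+2.$$
There is an infinite $T\subseteq\omega$ such that $u=\bigcup_{k\in T}[m_k,m_{k+1})$ belongs to $\mathcal G_\alpha$. Put
$$x=\bigcup_{k\in T}[n_k,h(n_k)].$$
This set is infinite and coinfinite. We check that $x\in A_\alpha$.

If $n\in[m_k,m_{k+1})$ and $k\notin T$, then
$$\nu_x(n)\ge n_{k+1}\ge f_\alpha(m_{k+1})\ge f_\alpha(n).$$
Thus $x\subseteq[\nu_x<f_\alpha]\subseteq u$, and so $[\nu_x<f_\alpha]\in\mathcal G_\alpha$.

If $n\in[n_k,h(n_k)]$ and $k\in T$, then
$$\nu_{\omega\setminus x}(n)=h(n_k)+1\le f_\alpha(n_k)\le f_\alpha(n).$$
If $n\notin x$, then $\nu_{\omega\setminus x}(n)=n<f_\alpha(n)$. Hence $x\in A_\alpha$.

Finally, $\nu_{\omega\setminus x}(n_k)>h(n_k)$ for all $k\in T$. So no $h$ witnesses that $A$ is small.

Steps 3 and 4 show that (3) fails. ∎

## 4. Products, and the proof of Theorem C

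For $R\subseteq P^2$ and $K,L\subseteq P$, let $R[K]$ be the second projection of $R\cap(K\times P)$, and let $R^{-1}[L]$ be the first projection of $R\cap(P\times L)$. These sets are $\sigma$-compact when $R$, $K$ and $L$ are.

**Lemma 2.** *Let $D\subseteq P$ be $\sigma$-compact, let $Y\subseteq P$ be Hurewicz, and let $R\subseteq P^2$ be $\sigma$-compact and disjoint from $D\times Y$. Then there is a $\sigma$-compact $L\supseteq Y$ with $R^{-1}[L]\cap D=\emptyset$.*

*Proof.* The set $R[D]$ is $\sigma$-compact and disjoint from $Y$. By (H2), choose a $\sigma$-compact $L\supseteq Y$ disjoint from $R[D]$. ∎

Countable sets are $\sigma$-compact, so Theorem C is a special case of the next result.

**Theorem 3.** *Let $X\subseteq P$ be Hurewicz. Suppose that $D\subseteq X$ is $\sigma$-compact and that every closed subset of $X$ disjoint from $D$ is $\sigma$-compact. Then $X$ is productively Hurewicz.*

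*Proof.* Let $Y\subseteq P$ be Hurewicz, and let $R\subseteq P^2$ be $\sigma$-compact and disjoint from $X\times Y$.

By Lemma 2, there is a $\sigma$-compact $L_0\supseteq Y$ with $R^{-1}[L_0]\cap D=\emptyset$. The set $C=X\cap R^{-1}[L_0]$ is an $F_\sigma$ subset of $X$ disjoint from $D$, so it is $\sigma$-compact. Apply Lemma 2 again, now to $C$, to get a $\sigma$-compact $L_1\supseteq Y$ with $R^{-1}[L_1]\cap C=\emptyset$.

Let $L=L_0\cap L_1$. The $\sigma$-compact set $R^{-1}[L]$ misses both $X\setminus C$ and $C$. Since $X$ is Hurewicz, there is a $\sigma$-compact $K\supseteq X$ disjoint from $R^{-1}[L]$.

The set $K\times L$ is $\sigma$-compact, contains $X\times Y$, and misses $R$. By (H2), $X\times Y$ is Hurewicz. ∎

For $D=\mathrm{Fin}$, the next lemma follows from [HSZ, Theorem 2.2 and Corollary 2.11]. We give a direct proof.

**Lemma 4.** *Let $X$ be $\mathfrak b$-concentrated on $D$. If $X\setminus C$ is Hurewicz for every $C\subseteq X\setminus D$ of size less than $\mathfrak b$, then $X$ is productively Hurewicz.*

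*Proof.* Let $Y$ be Hurewicz, and let $R$ be $\sigma$-compact and disjoint from $X\times Y$. Take $L$ from Lemma 2. The set $C=X\cap R^{-1}[L]$ is $F_\sigma$ in $X$ and disjoint from $D$, so $|C|<\mathfrak b$.

By (H2), there is a $\sigma$-compact $K\supseteq X\setminus C$ disjoint from $R^{-1}[L]$. The set $C\times Y$ is a union of fewer than $\mathfrak b$ Hurewicz sets, so it lies in a $\sigma$-compact set $M$ disjoint from $R$. Then $(K\times L)\cup M$ is $\sigma$-compact, contains $X\times Y$, and misses $R$. ∎

## 5. Proof of Theorem A

If $X$ is $\mathfrak b$-concentrated on $D$, then so is every set $X\setminus C$ in Lemma 4. In each case of Theorem A, it therefore suffices to prove that all the sets in question are Hurewicz.

**The case $\mathfrak b<\mathfrak g$.** Sets of size less than $\mathfrak b$ are Hurewicz. Apply Theorem B(2) with $Z=A=X$.

**The case $|X|<\mathfrak s$.** Let $\varphi:X\to\omega^\omega$ be admissible, and let $g$ bound $\varphi[D]$. There is an infinite set $a$ such that each $x\in X$ satisfies
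$$a\subseteq^*[g<\varphi(x)]\qquad\text{or}\qquad a\subseteq^*[\varphi(x)\le g].$$
The points of the first kind form an $F_\sigma$ set disjoint from $D$. There are fewer than $\mathfrak b$ of them, so their image is bounded. The image of the points of the second kind is bounded by Lemma 1. Hence $X$ is Hurewicz.

**The case $\mathfrak b^+<\mathfrak s$.** This reduces to the previous case by the following proposition.

**Proposition 5.** *If $\mathfrak b^+<\mathfrak s$, then every $\mathfrak b$-concentrated set has size exactly $\mathfrak b$.*

*Proof.* Suppose that $X\subseteq P$ is $\mathfrak b$-concentrated on $D=\{d_i:i\in\omega\}$, and that $W\subseteq X\setminus D$ has size $\mathfrak b^+$. For $x\in P\setminus D$, define the nondecreasing function
$$\psi(x)(n)=\max_{i\le n}\ \min(x\mathbin\triangle d_i).$$
For each $h\in\omega^\omega$, the set
$$\{x\in P\setminus D:\psi(x)\le h\}=\{x\in P:(x\mathbin\triangle d_i)\cap[0,h(n)]\ne\emptyset\text{ whenever }i\le n\}$$
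is compact and disjoint from $D$. Taking the union over the countably many finite modifications of $h$, we see that every subset of $W$ with bounded $\psi$-image has size less than $\mathfrak b$.

Choose an infinite set $a$ that is split by none of the sets $[\psi(x)\le\psi(y)]$ with $x,y\in W$. Write $x\preceq y$ if $a\subseteq^*[\psi(x)\le\psi(y)]$. Any two points of $W$ are comparable. By Lemma 1 and the previous paragraph, each point has fewer than $\mathfrak b$ predecessors.

Take $W_0\subseteq W$ of size $\mathfrak b$. At most $\mathfrak b$ points precede some member of $W_0$, so some $y\in W$ precedes none. Then every member of $W_0$ precedes $y$, a contradiction. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem D

We need a variant of the standard description of comeager sets by interval partitions [BJ, Section 2.2].

**Lemma 6.** *Let $G\subseteq P$ be a $G_\delta$ set. Let $\mathcal K$ be a family of fewer than $\mathfrak b$ compact sets such that every finite modification of every point of $\bigcup\mathcal K$ belongs to $G$. Then there are an interval partition $\langle J_n\rangle$ and families $V_n\subseteq\mathcal P(J_n)$ such that:*

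- *(a) if $x\cap J_n\in V_n$ for infinitely many $n$, then $x\in G$;*
- *(b) for each $K\in\mathcal K$, we have $\{x\cap J_n:x\in K\}\subseteq V_n$ for almost all $n$.*

*Proof.* Write $G=\bigcap_mG_m$, with the $G_m$ open and decreasing. The set
$$O_m=\{x:t\cup(x\setminus m)\in G_m\text{ for all }t\subseteq m\}$$
is open, and $\bigcup\mathcal K\subseteq O_m\subseteq G_m$. Membership of $x$ in $O_m$ does not depend on $x\cap m$.

By compactness, for each $K\in\mathcal K$ there is $g_K(m)>m$ such that every set agreeing with a member of $K$ on $[m,g_K(m))$ belongs to $O_m$. Let $g$ bound all the $g_K$, with $g(m)>m$ for all $m$. Put
$$m_0=0,\qquad m_{n+1}=g(m_n),\qquad J_n=[m_n,m_{n+1}).$$
Let $V_n$ consist of those $v\subseteq J_n$ for which $\{x:x\cap J_n=v\}\subseteq O_{m_n}$.

Then (a) holds because the $G_m$ decrease. The inclusion in (b) holds whenever $g_K(m_n)\le g(m_n)$. ∎

### The construction

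We use sets made of long alternating blocks, as in [HSZ, Proposition 4.5], and intersect them with the points of a $\mathfrak b$-Sierpiński set.

Since $\mathfrak b=\mathfrak d$, we may take the sequence $\langle f_\alpha\rangle$ to be dominating. Define
$$k^\alpha_0=0,\qquad k^\alpha_{i+1}=f_\alpha(k^\alpha_i),\qquad a_\alpha=\bigcup_i[k^\alpha_{2i},k^\alpha_{2i+1}).$$
For every interval partition $\langle J_n\rangle$, the following hold for large $\alpha$:

- (i) $a_\alpha\cap J_n=\emptyset$ for infinitely many $n$;
- (ii) $J_n\subseteq a_\alpha$ for infinitely many $n$;
- (iii) $a_\alpha\cap J_n$ is an interval, possibly empty, for almost all $n$.

To see this, choose $g$ such that each $[k,g(k))$ contains some $J_n$. If $g\le^*f_\alpha$, then almost every block $[k^\alpha_i,k^\alpha_{i+1})$ contains some $J_n$. This gives (i) and (ii). It also implies that almost every $J_n$ meets at most two blocks, which gives (iii).

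By (i), after deleting an initial segment of the sequence and reindexing, we may assume that every $a_\alpha$ misses infinitely many of the intervals $[2^n,2^{n+1})$.

Let $\{s_\alpha:\alpha<\mathfrak b\}$ be an injective enumeration of a $\mathfrak b$-Sierpiński set. Every set of measure one contains $s_\alpha$ for large $\alpha$. Put
$$z_\alpha=s_\alpha\cap a_\alpha,\qquad Z=\mathrm{Fin}\cup\{z_\alpha:\alpha<\mathfrak b\}.$$

Let $C_0$ be the subgroup of $(P,\triangle)$ generated by $\mathrm{Fin}$ and a non-null set of size less than $\mathfrak b$. Since $|C_0|<\mathfrak b\le\mathfrak c$, it has a coset $C_1\ne C_0$. The sets $C_0$ and $C_1$ are disjoint, non-null and closed under finite modifications. By the zero–one law, both have outer measure one. Put
$$X_0=Z\cup C_0,\qquad X_1=Z\cup C_1.$$
Then $X_0\cap X_1=Z$.

**Claim 1.** *$Z$ is not Hurewicz. In particular, $|Z|=\mathfrak b$.*

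*Proof.* Let
$$W=\{x:x\cap[2^n,2^{n+1})\ne\emptyset\text{ for almost all }n\}.$$
This set is $\sigma$-compact, closed under finite modifications, and disjoint from $Z$. It has measure one by the Borel–Cantelli lemma.

Suppose that $Z$ is Hurewicz. By (H2), there is a $G_\delta$ set $G\supseteq W$ disjoint from $Z$. Apply Lemma 6 to $G$ and a countable family of compact sets with union $W$.

For large $\alpha$ we have $s_\alpha\in W$, so by (b), $s_\alpha\cap J_n\in V_n$ for almost all $n$. By (ii), for large $\alpha$ we also have $z_\alpha\cap J_n=s_\alpha\cap J_n$ for infinitely many $n$. By (a), $z_\alpha\in G$, a contradiction. ∎

**Claim 2.** *Each $X_i$ is $\mathfrak b$-concentrated on $\mathrm{Fin}$.*

*Proof.* We have $|X_i|=\mathfrak b$ by Claim 1. Let $G\supseteq\mathrm{Fin}$ be open, and apply Lemma 6 with $\mathcal K=\{\{\emptyset\}\}$. Then $\emptyset\in V_n$ for almost all $n$. By (i) and (a), $z_\alpha\in G$ for large $\alpha$. Since $|C_i|<\mathfrak b$, we get $|X_i\setminus G|<\mathfrak b$. ∎

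**Claim 3.** *Each $X_i$ is Hurewicz.*

*Proof.* Let $G\supseteq X_i$ be a $G_\delta$ set. By (H2), we must cover $X_i$ by a $\sigma$-compact subset of $G$. As in an argument of Pol and Zakrzewski (see [HSZ, Remark 2.8]), it suffices to cover all but fewer than $\mathfrak b$ points. The remaining points form a Hurewicz subset of $G$, to which (H2) applies.

The family of all intervals of $\omega$, including the empty and the unbounded ones, is closed in $P$. Hence, for $c\in C_i$, the set
$$K_c=\{c\cap I:I\text{ is an interval of }\omega\}$$
is compact. Each of its members is finite or is a finite modification of $c$. So all finite modifications of its members belong to $\mathrm{Fin}\cup C_i\subseteq G$.

Apply Lemma 6 to $G$ and $\{K_c:c\in C_i\}$. By (b), the Borel set
$$B=\{s:\text{for almost all }n,\ s\cap I\in V_n\text{ for every interval }I\subseteq J_n\}$$
contains $C_i$. It therefore has measure one, so $s_\alpha\in B$ for large $\alpha$.

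We have $z_\alpha\cap J_n=s_\alpha\cap(a_\alpha\cap J_n)$. By (iii), for large $\alpha$ the point $z_\alpha$ therefore belongs to
$$F=\{x:x\cap J_n\in V_n\text{ for almost all }n\}.$$
The set $F$ is $\sigma$-compact, it is contained in $G$ by (a), and $|X_i\setminus F|<\mathfrak b$. ∎

The set $Z=X_0\cap X_1$ is homeomorphic to the intersection of $X_0\times X_1$ with the diagonal, which is closed in $X_0\times X_1$. By Claim 1, $X_0\times X_1$ is not Hurewicz.

Finally, the topological sum of $X_0$ and $X_1$ is a Hurewicz $\mathfrak b$-concentrated set of reals. Its square contains a closed copy of $X_0\times X_1$, so the square is not Hurewicz. This proves Theorem D. ∎
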